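\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[left=3.2cm,top=3.8cm,right=3.2cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Self-similar measures: elementary proofs]{Self-similar measures: elementary proofs of dimension bounds and of Fourier decay of smooth images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. Mosquera and P. Shmerkin showed that the Frostman exponent of a biased Bernoulli convolution with ratio $a$ close to $1$ is at least $1-C(1-a)\log(1/(1-a))$. We prove this in half a page, with no Fourier analysis, by finding fair coin tosses among the biased ones. The argument removes the logarithm and gives an explicit constant. Independently of this, we give short proofs of their power Fourier decay for non-linear images of homogeneous self-similar measures and of their quantitative Erd\H{o}s--Kahane estimate. The latter also shows that the Frostman exponent is exponentially close to $1$.
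\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given a Borel probability measure $\mu$ on $\R$, let
\[
\dim_\infty(\mu)=\liminf_{r\downarrow 0}\frac{\log\sup_x\mu(B(x,r))}{\log r}
\]
be its \emph{Frostman exponent}. It is a lower bound for the Hausdorff and correlation dimensions of $\mu$. We are interested in its value for the Bernoulli convolution $\nu_a^p$, where $a,p\in(0,1)$. This is the law of
\begin{equation}\label{eq:sum}
\sum_{n=1}^\infty \pm a^n,
\end{equation}
with independent signs, each equal to $+$ with probability $p$.

These measures are expected to be very regular when $a$ is close to $1$. Strong results are available for all $a$ outside a set of dimension zero \cite{Shmerkin19} and for some algebraic $a$ \cite{Varju19, KittleKogler}, but less is known for \emph{every} $a$. Mosquera and Shmerkin \cite[Theorem 1.2]{MS18} proved that for each $p_0\in(0,1/2)$ there is $C=C(p_0)$ such that, for all $a$ close to $1$,
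\begin{equation}\label{eq:MS}
\inf_{p\in[p_0,1-p_0]}\dim_\infty(\nu_a^p)\ge 1-C(1-a)\log(1/(1-a)).
\end{equation}
Their proof begins with a quantitative Erd\H{o}s--Kahane estimate for the Fourier transform. From it they deduce that convolution with a homogeneous self-similar measure raises correlation dimension. They iterate this gain, and then pass from correlation dimension to $\dim_\infty$ by Young's inequality. We know of no other proof of \eqref{eq:MS} for biased signs. For $p=1/2$ there is a well-known easy argument: keep every $N$-th term of \eqref{eq:sum}, where $a^N\le 1/2$, and freeze the others (see \cite[Section 1]{MS18} and \cite[Lemma 5.1]{FengFeng}, and see \cite{KPV} for another approach to the unbiased case). For $p\ne1/2$ this gives a bound that stays away from $1$.

Our main observation is that the easy argument does work for biased signs, provided that the terms to be kept are chosen at random.

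\begin{thm}\label{thm:main}
Let $a,p\in(0,1)$, and suppose that
\[
s:=1-\frac{1-a}{\min(p,1-p)}
\]
is positive. Then $\nu_a^p(I)\le |I|^s$ for every interval $I$. Consequently, for all $a\in(0,1)$ and $p_0\in(0,1/2]$,
\[
\inf_{p\in[p_0,1-p_0]}\dim_\infty(\nu_a^p)\ge 1-\frac{1-a}{p_0}.
\]
\end{thm}

A few comments are in order.
\begin{enumerate}
\item The theorem gives \eqref{eq:MS} for all $a\ge1/2$, with $C=1/(p_0\log 2)$, and likewise on any range $a\ge a_0>0$. Some such restriction is implicit in \eqref{eq:MS}, whose right-hand side tends to $1$ as $a\downarrow0$.
\item The entire proof is contained in Section \ref{sec:bernoulli}. It uses nothing from the later sections or from the literature.
\item Extracting a fair coin from a general random variable is a classical way of bounding concentration functions. It goes back to Kolmogorov \cite{Kolmogorov58}; see \cite{AGKW09} for an account, and \cite[Section 3.3]{Manai} for a recent application to biased binary digits. What we add is the choice of a lacunary set of fair coins, and the recursion that controls its size.
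\end{enumerate}

The second topic of \cite{MS18} is the Fourier transform $\wh\mu(u)=\int e^{2\pi iux}\,d\mu(x)$ of a \emph{homogeneous self-similar measure}. By this we mean the law $\mu$ of $\sum_{n\ge1}X_na^n$, where $a\in(0,1)$ and the $X_n$ are IID with finitely many values. Although $\wh\mu$ need not decay, the transform of a non-linear push-forward $F\mu$ does. This was discovered by Kaufman \cite{Kaufman84} for unbiased Bernoulli convolutions with $a<1/2$, and the following general form is \cite[Theorem 3.1]{MS18}.

\begin{thm}[Kaufman, Mosquera--Shmerkin]\label{thm:kaufman}
Let $\mu$ be a homogeneous self-similar measure other than a point mass. There is $\sigma=\sigma(\mu)>0$ such that, for every $F\in C^2(\R)$ with $F''>0$,
\[
|\wh{F\mu}(u)|\le C(F,\mu)\,|u|^{-\sigma}\quad\text{for all }u\ne0.
\]
\end{thm}

Homogeneity has since been removed by Algom, Chang, Wu and Wu \cite{ACWW} and by Baker and Banaji \cite{BakerBanaji25}. These proofs all rest on showing that the frequencies at which a Fourier transform is large are sparse, by the method of Erd\H{o}s \cite{Erdos40} and Kahane \cite{Kahane71} or by a theorem of Tsujii \cite{Tsujii15}, and on a non-concentration bound for the measure. In Section \ref{sec:kaufman} we keep Kaufman's linearization of $F$, but replace both ingredients by one short induction. It is in the spirit of Dolgopyat's method as used by Dyatlov and Jin \cite{DyatlovJin18}, in that a fixed factor is gained at each scale. Our exponent is explicit, but for the Cantor--Lebesgue measure it is much smaller than the numerical values in \cite{MS18, BanajiYu}.

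Thus neither theorem needs the quantitative Erd\H{o}s--Kahane estimate \cite[Proposition 2.3]{MS18}. In Section \ref{sec:EK} we nevertheless give a short proof of it, with a better exponent, because the same proof bounds the moments of $\wh\mu$. As a result, the error term in Theorem \ref{thm:main} can be made exponentially small in $1/(1-a)$; see Corollary \ref{cor:exp}.

\section{The Frostman exponent of Bernoulli convolutions}\label{sec:bernoulli}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry we may assume that $p\le1/2$. Then $0<s<1$ and $a=1-p(1-s)>1/2$. Let $N$ be the least integer with $a^N\le1/2$, so that $a^{-N}<2/a$.

We generate the signs in \eqref{eq:sum} as follows. Mark each index independently with probability $2p$. Give independent fair signs to the marked indices, and the sign $-$ to the others. Let $K_n$ be the largest size of a set of marked indices in $\{1,\dots,n\}$ whose elements are at least $N$ apart, with $K_n=0$ for $n\le0$, and put $v_n=\EE\,2^{-K_n}$. We claim that, for every $n\in\Z$,
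\begin{equation}\label{eq:claim}
\nu_a^p(I)\le v_n\le a^{sn}\qquad\text{whenever }|I|<2a^n.
\end{equation}
This proves the theorem: since $a>1/2$, given $|I|>0$ we can choose $n$ with $a^n\le|I|<2a^n$.

For the first inequality, condition on the marks, and fix indices $k_1<\dots<k_K$ as in the definition of $K=K_n$. Condition also on the signs at all other indices. The remaining $K$ signs are independent and fair. Each $a^{k_{j+1}}$ is at most half of $a^{k_j}$, so two choices of these signs which first disagree at $k_i$ give sums that differ by at least
\[
2\bigl(a^{k_i}-a^{k_{i+1}}-\dots-a^{k_K}\bigr)\ge 2a^{k_K}\ge 2a^n.
\]
Hence at most one of the $2^K$ choices puts the sum in $I$. Averaging gives $\nu_a^p(I)\le v_n$.

The second inequality is trivial for $n\le0$, and we proceed by induction. We always have $K_n\ge K_{n-1}$, and if $n$ is marked then $K_n\ge K_{n-N}+1$. The mark at $n$ is independent of $K_{n-1}$ and $K_{n-N}$. Therefore
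\[
v_n\le(1-2p)\,v_{n-1}+p\,v_{n-N}\le a^{s(n-1)}\,(1-2p+2^sp).
\]
By convexity $2^s\le1+s$, so the last factor is at most $1-p(1-s)=a\le a^s$. This proves \eqref{eq:claim}.
\end{proof}

\section{A direct proof of the theorem on smooth images}\label{sec:kaufman}

Let $\mu$ be the law of $X=\sum_{n\ge1}X_na^n$, where $\PP(X_n=t_i)=p_i>0$ for distinct numbers $t_1,\dots,t_m$, and $m\ge2$. An affine change of variable preserves the hypothesis $F''>0$, so we take $t_1=0$ and $t_2=1$ from now on. Write $e(y)=e^{2\pi iy}$, and let $\|y\|$ be the distance from $y$ to $\Z$. By independence,
\begin{equation}\label{eq:product}
\wh\mu(u)=\prod_{n=1}^\infty\Phi(a^nu),\qquad\text{where }\Phi(y)=\sum_{i=1}^mp_i\,e(t_iy).
\end{equation}
The triangle inequality shows that $|\Phi|\le1$ and that, for $0<c\le1/2$,
\begin{equation}\label{eq:rho}
\|y\|\ge c\quad\Longrightarrow\quad|\Phi(y)|\le\rho(c):=1-p_1-p_2+|p_1+p_2e(c)|<1.
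\end{equation}

Put $S_N=\sum_{n\le N}X_na^n$. Then $X=S_N+a^NX'$, where $X'$ has law $\mu$ and is independent of $S_N$. If $R=\max_i|t_i|/(1-a)$ and $J=[-R,R]$, then $X\in J$ and $S_N+a^NJ\subset J$. Fix $L\ge1$ such that $b:=a^L\le a^2/(8R)$, and let
\[
\mathcal G=\{g\in C^1(J):\ a/4\le g'\le1/2\}.
\]

\begin{lemma}\label{lem:gain}
There is $\theta\in(0,1)$ such that, for all $g\in\mathcal G$ and $n\ge0$,
\[
\EE\prod_{j=0}^{n-1}\bigl|\Phi(b^{-j}g(X))\bigr|\le\theta^n.
\]
\end{lemma}

\begin{proof}
Let $w=\min(p_1,p_2)^L$, $\rho=\rho(a^2/16)$ and $\theta=1-w(1-\rho)$. The case $n=0$ is trivial. Assume the bound for $n$ and all of $\mathcal G$, and consider the product over $0\le j\le n$.

Condition on $S_L=z$. Then $g(X)/b=g_z(X')$, where $g_z(y)=g(z+by)/b$ again belongs to $\mathcal G$. So the product of the factors with $j\ge1$ has conditional expectation at most $\theta^n$, whatever the value of $z$.

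The gain comes from the factor with $j=0$. Since $a^2/4\le g(a)-g(0)\le1/2$, there is $z_0\in\{0,a\}$ with $\|g(z_0)\|\ge a^2/8$. The event $S_L=z_0$ has probability at least $w$. On this event $|g(X)-g(z_0)|\le bR/2\le a^2/16$, and hence $|\Phi(g(X))|\le\rho$ by \eqref{eq:rho}. Averaging over $z$ gives the bound $(1-w+w\rho)\theta^n=\theta^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kaufman}]
For any $k$, the measure $F\mu$ is an average of the images of $\mu$ under the finitely many maps $y\mapsto F(z+a^ky)$, where $z$ is a value of $S_k$. Taking $k$ large and using the uniform continuity of $\log F''$ on $J$, we reduce to the case in which $\lambda\le F''\le2\lambda$ on $J$ for some $\lambda>0$. As $|\wh{F\mu}|$ is even and bounded, we may also assume that $u$ is large and positive. Implicit constants below depend on $F$ and $\mu$.

Choose the integer $K$ with $a/4<\lambda ua^K\le1/4$, so that $g:=ua^KF'\in\mathcal G$. Put $n=\lfloor K/(3L)\rfloor$ and $N=K-nL$. Then $N\ge2K/3$, so $ua^{2N}=O(u^{-1/3})$. By Taylor's formula,
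\[
uF(X)=uF(S_N)+ua^NF'(S_N)X'+O(ua^{2N}).
\]
Taking the expectation of $e(uF(X))$ first over $X'$, we get
\[
|\wh{F\mu}(u)|\le\EE\,\bigl|\wh\mu(ua^NF'(S_N))\bigr|+O(ua^{2N}).
\]
Since $\wh\mu$ and $F'|_J$ are Lipschitz, replacing $S_N$ by $X$ costs another $O(ua^{2N})$. Now $ua^NF'(X)=b^{-n}g(X)$. We keep only the factors of \eqref{eq:product} with indices $L,2L,\dots,nL$ and apply Lemma \ref{lem:gain}:
\[
|\wh{F\mu}(u)|\le\EE\prod_{j=0}^{n-1}\bigl|\Phi(b^{-j}g(X))\bigr|+O(u^{-1/3})\le\theta^n+O(u^{-1/3}).
\]
As $b^n=O(u^{-1/3})$, the theorem holds with $\sigma=\frac13\min(1,\log\theta/\log b)$, which does not depend on $F$.
\end{proof}

\section{Exceptional frequencies and an exponential bound}\label{sec:EK}

Let $\mu$ be as in Section \ref{sec:kaufman}, and set
\[
\ell=\frac{a}{1+a},\qquad M=\lceil1/a\rceil,\qquad\rho=\rho(\ell/2)\in(0,1).
\]
Write $h(x)=-x\log x-(1-x)\log(1-x)$. Part (i) below is \cite[Proposition 2.3]{MS18}, with $\lceil1/a\rceil$ in place of $\lceil1+1/a\rceil$. The proof is the Erd\H{o}s--Kahane argument, carried out with intervals instead of sequences of nearest integers.

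\begin{prop}\label{prop:EK}
Let $T\ge1$.
\begin{enumerate}[(i)]
\item Suppose that $\e>0$ and $\tilde\e:=\e\log a/\log\rho\le1/2$. Then at most $(2T/\ell)^\delta$ unit intervals are needed to cover $\{u\in[-T,T]:|\wh\mu(u)|\ge T^{-\e}\}$, where
\[
\delta=\frac{\tilde\e\log M+h(\tilde\e)}{\log(1/a)}.
\]
\item For every $q>0$,
\[
\int_{-T}^T|\wh\mu(u)|^q\,du\le(2T/\ell)^\kappa,\qquad\text{where }\kappa=\frac{\log(1+M\rho^q)}{\log(1/a)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose $n\ge1$ with $a^{n+1}T\le\ell/2<a^nT$, so that $T<a^{-n}<2T/\ell$. For $A\subset\{1,\dots,n\}$, let $E_A$ be the set of $u\in[-T,T]$ for which
\[
\{1\le j\le n:\|a^ju\|\ge\ell/2\}=A.
\]
These sets partition $[-T,T]$, and $|\wh\mu|\le\rho^{|A|}$ on $E_A$ by \eqref{eq:product} and \eqref{eq:rho}.

We cover $a^jE_A$ by closed intervals of length $\ell$, for $j=n+1,n,\dots,1$ in turn. One interval suffices for $j=n+1$. Dilating the cover of $a^{j+1}E_A$ gives a cover of $a^jE_A$ by intervals of length $\ell/a=1-\ell$. If $j\in A$, we replace each of them by $M$ intervals of length $\ell$. If $j\notin A$, then $a^jE_A\subset\Z+(-\ell/2,\ell/2)$. An interval of length $1-\ell$ meets at most one component of this set, so it can be replaced by a single interval of length $\ell$. After one more dilation, $E_A$ is covered by $M^{|A|}$ intervals of length less than $1$.

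The integral in (ii) is therefore at most $\sum_A(M\rho^q)^{|A|}=(1+M\rho^q)^n=a^{-n\kappa}$. For (i), note that $T^{-\e}>a^{n\e}=\rho^{\tilde\e n}$, so only the sets $A$ with $|A|\le\tilde\e n$ contribute. There are at most $e^{h(\tilde\e)n}$ of these, by the entropy bound for binomial sums. Thus $M^{\tilde\e n}e^{h(\tilde\e)n}=a^{-n\delta}$ intervals suffice.
\end{proof}

The last result sharpens Theorem \ref{thm:main} as $a\uparrow1$. It also contains the bound $1-C(1-a)^2\log(1/(1-a))$ obtained for $p=1/2$ in \cite[Corollary 5.3]{MS18}. We use the same factorization of $\nu_a^p$ as in \cite{MS18}, but treat all the factors at once. A similar passage to high powers appears in \cite[Section 3]{Chang}.

\begin{cor}\label{cor:exp}
For all $a\in(1/2,1)$ and $p\in(0,1)$,
\[
\dim_\infty(\nu_a^p)\ge1-6\exp\left(-\frac{p(1-p)}{12(1-a)}\right).
\]
\end{cor}

\begin{proof}
Let $\mu_a$ be the measure with ratio $a$, digits $0,1$ and weights $1-p,p$. It is an affine image of $\nu_a^p$. Let $N$ be the least integer with $\beta:=a^N\le1/2$. Then $\beta>1/4$, and $N\ge1/(2(1-a))$ because $a^N\ge1-N(1-a)$. By \eqref{eq:product} and the inequality between the geometric and arithmetic means,
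\[
|\wh{\mu_a}(u)|=\prod_{j=0}^{N-1}|\wh{\mu_\beta}(a^{-j}u)|\le\frac1N\sum_{j=0}^{N-1}|\wh{\mu_\beta}(a^{-j}u)|^N.
\]
Here $1\le a^{-j}<2$, so Proposition \ref{prop:EK}(ii), applied to $\mu_\beta$ with $q=N$, gives
\[
\int_{-T}^T|\wh{\mu_a}(u)|\,du\le\int_{-2T}^{2T}|\wh{\mu_\beta}(u)|^N\,du=O(T^\kappa).
\]
The function $k(y)=(\sin(\pi y)/\pi y)^2=\int_{-1}^1(1-|v|)e(vy)\,dv$ is non-negative, and exceeds $1/3$ for $|y|\le1/2$. Hence, uniformly in $x$,
\[
\mu_a\bigl(B(x,\tfrac1{2T})\bigr)\le3\int k(T(y-x))\,d\mu_a(y)\le\frac3T\int_{-T}^T|\wh{\mu_a}(u)|\,du=O(T^{\kappa-1}),
\]
and $\dim_\infty(\nu_a^p)\ge1-\kappa$. Finally, the parameters of $\mu_\beta$ satisfy $M\le4$, $1/5<\ell\le1/3$ and
\[
\rho^2=1-4p(1-p)\sin^2(\pi\ell/2)\le1-p(1-p)/3.
\]
Thus $\kappa\le4\rho^N/\log2\le6\exp(-p(1-p)N/6)$, and the lower bound on $N$ completes the proof.
\end{proof}

\end{document}
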